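\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{A short proof of the bound on maximal induced matchings in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Basavaraju, Heggernes, van 't Hof, Saei, and Villanger showed that the number of maximal induced matchings in an $n$-vertex triangle-free graph never exceeds $3^{n/3}$, a value reached by disjoint unions of copies of $K_{3,3}$. Their proof is a long structural analysis of a minimal counterexample. We give a short proof that needs no such analysis. Each maximal induced matching receives a weight of at least~$1$, determined by the degrees of the vertices it fails to dominate. One averaging argument over all edges then shows that even the total weight is at most $3^{n/3}$.
\end{abstract}

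\section{Introduction}

Moon and Moser~\cite{MM65} proved that the number of maximal independent sets in an $n$-vertex graph is at most $3^{n/3}$, with equality for disjoint unions of triangles. If triangles are forbidden, then the bound drops to $2^{n/2}$, as shown by Hujter and Tuza~\cite{HT93}. Short inductive proofs of the Moon--Moser theorem are known; see Vatter~\cite{Vatter} and Wood~\cite{Wood}.

The same questions have been answered for induced matchings. Gupta, Raman, and Saurabh~\cite{GRS} obtained the bound $10^{n/5}$ on the number of maximal induced matchings in general graphs, where disjoint unions of copies of $K_5$ are extremal. The triangle-free case was settled by Basavaraju, Heggernes, van 't Hof, Saei, and Villanger~\cite{BHHSV}. The purpose of this paper is to give a simple proof of their theorem.

\begin{theorem}[\cite{BHHSV}]
\label{t-main}
If $G$ is a triangle-free graph with $n$ vertices, then $G$ has at most $3^{n/3}$ maximal induced matchings. Equality holds whenever $G$ is a disjoint union of copies of $K_{3,3}$.
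\end{theorem}

As pointed out in~\cite{BHHSV}, the theorem has algorithmic consequences. Induced matchings correspond to independent sets in the square of the line graph~\cite{Cam89}, and maximal independent sets can be enumerated with polynomial delay~\cite{TIAS77}. In a triangle-free graph, $O(1.4423^n)$ time therefore suffices to enumerate the maximal induced matchings, and hence to find a largest one.

The proof in~\cite{BHHSV}, which is the only earlier one we know of, first develops an operation that turns vertices into twins. It then narrows a minimal counterexample down to $K_{3,3}$ through more than a dozen lemmas on degrees, $4$-cycles, and $5$-cycles, with separate branching estimates for many local configurations. We use neither the twin operation nor any of these structural lemmas. The obstacle to a direct induction is that a maximal induced matching may leave some vertices undominated. We strengthen the statement by counting such matchings with a larger weight. The induction step then becomes a single sum over all edges of the graph.

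Some ingredients have precedents. Deleting the closed neighborhood of a matching edge and applying induction is the standard step, also used in~\cite{BHHSV}. Averaging an induction step over the whole graph, with a convex function of the degrees recording the effect of deleted neighbors, is the method of Shearer's lower bound on the independence number of triangle-free graphs~\cite{Shearer}. Degree-dependent weights are also familiar from measure and conquer~\cite{FGK}. In our argument the weights depend on the matching being counted, and not only on the graph. The proof does not rely on any result from these papers.

\section{Definitions and Notations}

Graphs are finite and simple, and may have no vertices. We denote the neighborhood and the degree of a vertex $v$ in a graph $G$ by $N_G(v)$ and $d_G(v)$. For an edge $f=uv$, we put $N_G[f]=N_G(u)\cup N_G(v)$; this set contains both $u$ and $v$. Deleting a vertex set $A$ from $G$ leaves the graph $G-A$. Subscripts are dropped when the graph is clear. The letter $e$ always stands for the base of the natural logarithm.

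An {\em induced matching} is a possibly empty set $M$ of edges such that, for all distinct $f,f'\in M$, no endpoint of $f'$ lies in $N_G[f]$. It is {\em maximal} if no other induced matching contains it, and $M_G$ is the family of maximal induced matchings of $G$. A vertex is {\em dominated} by $M$ if it lies in $N_G[f]$ for some $f\in M$, and $U_G(M)$ is the set of vertices not dominated by $M$. An edge can be added to an induced matching exactly when neither of its endpoints is dominated. Hence an induced matching $M$ is maximal if and only if $U_G(M)$ is an independent set.

\section{Weights and Maximal Induced Matchings}

We begin with the numbers from which the weights are built. For positive integers $s$ and $j$, let
\[
r(s)=6\,e^{s/6-1}\,3^{-s/3}
\qquad\text{and}\qquad
\eps_j=\begin{cases} r(2j)/2 & \text{if } j\le 8,\\ 0 & \text{if } j\ge 9.\end{cases}
\]
The function $r$ comes from the inequality $x\le 6e^{x/6-1}$, which is tight at $x=6$, the order of $K_{3,3}$. The following lemma contains all the arithmetic that we need.

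\begin{lemma}
\label{l-numbers}
For all positive integers $a$ and $b$, the following hold:
\begin{enumerate}
\item[(i)] $0\le \eps_{b+1}\le \eps_b\le 1/b$;
\item[(ii)] $r(a+b)\le 1/a+\eps_b$;
\item[(iii)] $\sum_{j\ge 1}\eps_j\le 2\ln 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=(e/9)^{1/3}$. Then $r(s)=\frac23\,q^{s/2-3}$, and $8/3<e<2.8$ gives $2/3<q<0.68$. In particular, $r$ is decreasing. Consecutive terms of the sequence $j\cdot r(2j)$ have ratio $q(j+1)/j$, which is greater than $1$ for $j\le 2$ and less than $1$ for $j\ge 3$. The largest term is thus $3\cdot r(6)=2$, so
\begin{equation}
\label{eq-r}
r(2j)\le 2/j \qquad\text{for every integer } j\ge 1 .
\end{equation}
This proves (i). If $b\le 8$, then (ii) follows from~\eqref{eq-r} and the inequality of arithmetic and geometric means:
\[
r(a+b)=\sqrt{r(2a)\,r(2b)}\le \frac{r(2a)}{2}+\frac{r(2b)}{2}\le \frac1a+\eps_b .
\]
If $b\ge 9$, let $j=\lceil a/2\rceil$. Since $a+b\ge 2j+8$ and $q^4<1/4$, we get $r(a+b)\le q^4\, r(2j)\le 1/(2j)\le 1/a$. Finally, (iii) holds because
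\[
3\sum_{j\ge 1}\eps_j=q^{-2}+q^{-1}+\sum_{i=0}^{5}q^i<\frac94+\frac32+\sum_{i=0}^{5}0.68^i<6.57<6\ln 3 .
\]
\qed
\end{proof}

\begin{definition}
\label{d-weight}
The {\em weight} of a matching $M\in M_G$ and the {\em total weight} of the graph $G$ are
\[
w_G(M)=\exp\Bigg(\frac16\sum_{z\in U_G(M)}\ \sum_{j>d_G(z)}\eps_j\Bigg)
\qquad\text{and}\qquad
W(G)=\sum_{M\in M_G}w_G(M).
\]
For $f\in M$, we define $t(M,f)$ to be the sum of $\eps_{d_G(z)}$ over all edges $yz$ with $y\in N_G[f]$ and $z\in U_G(M)$.
\end{definition}

Every weight is at least $1$, so $|M_G|\le W(G)$. An undominated vertex contributes more to the weight when its degree is smaller. The next lemma measures the resulting gain when the neighborhood of a matching edge is deleted.

\begin{lemma}
\label{l-delete}
Let $G$ be a graph, let $f\in M\in M_G$, and put $G'=G-N_G[f]$ and $M'=M\setminus\{f\}$. Then $M'\in M_{G'}$ and $w_{G'}(M')\ge w_G(M)\,e^{t(M,f)/6}$.
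\end{lemma}

\begin{proof}
The edges of $M'$ avoid $N_G[f]$, so they form an induced matching of $G'$. A vertex is undominated by $M$ exactly when it lies in $G'$ and is undominated by $M'$. Thus $U_{G'}(M')=U_G(M)$. As this set is independent, $M'\in M_{G'}$.

Suppose that $z\in U_G(M)$ has degree $d$ in $G$ and has $k\ge 1$ neighbors in $N_G[f]$. Its degree in $G'$ is $d-k$. Its inner sum in Definition~\ref{d-weight} therefore grows by $\eps_{d-k+1}+\dots+\eps_d$, which is at least $k\eps_d$ by Lemma~\ref{l-numbers}(i). The inner sums of the other undominated vertices do not change. Adding over all $z$, we see that the double sum grows by at least $t(M,f)$.
\qed
\end{proof}

The last lemma of this section gives a lower bound that is the same for all maximal induced matchings of a graph.

\begin{lemma}
\label{l-charge}
For every graph $G$ and every $M\in M_G$,
\[
\sum_{f\in M}\big(|N[f]|+t(M,f)\big)\ \ge \sum_{uv\in E(G)} r\big(d(u)+d(v)\big).
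\]
\end{lemma}

\begin{proof}
Write $U=U_G(M)$. Give every dominated vertex $y$ the charge
\[
c(y)=1+\sum_{z\in N(y)\cap U}\eps_{d(z)} .
\]
For each $f\in M$ we have $|N[f]|+t(M,f)=\sum_{y\in N[f]}c(y)$. Every dominated vertex lies in at least one of the sets $N[f]$, so the left-hand side of the claimed inequality is at least the total charge.

Now let each dominated vertex $y$, which has positive degree, pass its charge to its incident edges: the edge $yz$ gets $1/d(y)+\eps_{d(z)}$ if $z\in U$, and $1/d(y)$ otherwise. Consider any edge $uv$. Since $U$ is independent, we may assume that $u$ is dominated. The edge receives $1/d(u)+\eps_{d(v)}$ in total if $v\in U$, and $1/d(u)+1/d(v)$ otherwise. By Lemma~\ref{l-numbers}(i) and (ii), both amounts are at least $r(d(u)+d(v))$.
\qed
\end{proof}

\section{Proof of Theorem~\ref{t-main}}

We show that $W(G)\le 3^{n/3}$ for every triangle-free graph $G$ with $n$ vertices. Since $|M_G|\le W(G)$, this gives the upper bound in Theorem~\ref{t-main}. Suppose the statement fails, and let $G$ be a counterexample whose order $n$ is as small as possible.

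\begin{lemma}
\label{l-edge}
$G$ has at least one edge.
\end{lemma}

\begin{proof}
Otherwise $M_G=\{\emptyset\}$, and all $n\ge 0$ vertices are undominated and have degree $0$. Lemma~\ref{l-numbers}(iii) then gives $W(G)=\exp\big(\frac n6\sum_{j\ge1}\eps_j\big)\le 3^{n/3}$, contrary to the choice of $G$.
\qed
\end{proof}

\begin{lemma}
\label{l-step}
For every edge $f=uv$ of $G$,
\[
\sum_{M\in M_G:\ f\in M} w_G(M)\,\big(|N[f]|+t(M,f)\big)\ \le\ 3^{n/3}\, r\big(d(u)+d(v)\big).
\]
\end{lemma}

\begin{proof}
Let $s=|N[f]|$. As $G$ is triangle-free, $N(u)$ and $N(v)$ are disjoint, so $s=d(u)+d(v)$. The graph $G'=G-N[f]$ is triangle-free and has $n-s<n$ vertices, so $W(G')\le 3^{(n-s)/3}$. The map $M\mapsto M\setminus\{f\}$ is injective on the matchings containing $f$. Using first the inequality $x\le 6e^{x/6-1}$, valid for all real $x$, and then Lemma~\ref{l-delete}, we obtain
\begin{align*}
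\sum_{M\in M_G:\ f\in M} w_G(M)\,\big(s+t(M,f)\big)
&\le 6e^{s/6-1}\sum_{M\in M_G:\ f\in M} w_G(M)\,e^{t(M,f)/6}\\
&\le 6e^{s/6-1}\,W(G')\\
&\le 6e^{s/6-1}\,3^{(n-s)/3}=3^{n/3}\,r(s).
\end{align*}
\qed
\end{proof}

Let $R=\sum_{uv\in E(G)}r(d(u)+d(v))$, which is positive by Lemma~\ref{l-edge}. We apply Lemma~\ref{l-charge} to each matching, exchange the order of summation, and apply Lemma~\ref{l-step} to each edge:
\[
R\cdot W(G)\ \le \sum_{M\in M_G}\ \sum_{f\in M} w_G(M)\,\big(|N[f]|+t(M,f)\big)\ \le\ R\cdot 3^{n/3}.
\]
Hence $W(G)\le 3^{n/3}$. This contradiction establishes the upper bound.

Finally, we verify the statement about equality. Each of the nine edges of $K_{3,3}$ dominates all six vertices. In a disjoint union of $n/6$ copies of $K_{3,3}$, the maximal induced matchings are therefore precisely the sets formed by choosing one edge from every copy. There are $9^{n/6}=3^{n/3}$ such sets, and Theorem~\ref{t-main} follows.

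\end{document}
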